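\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,times}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
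\title{Calabi flow on polarized K\"ahler surfaces:\\ a proof by countability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Zheng proved that a global Calabi flow with bounded Sobolev
constants, on a polarized surface with $\chi(\OO_M)=1$ and
$c_1(M)\cdot c_1(L)>0$, satisfies a uniform Bergman estimate and has a
single extremal orbifold limit. This limit is the central fibre of a normal
test configuration, and under K-polystability it is a cscK metric on the
original surface. We give a simpler proof of the whole theorem. We show that
there are only countably many limits; as they form a connected set, there is
one. In this way the inverse function theorem replaces the global uniqueness
theory of extremal metrics on orbifolds. It also replaces the asymptotic
matrix analysis of Chen--Sun--Wang. No equivariant index theorem or Bergman
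expansion is used.
\end{abstract}

\begingroup
\small
\setcounter{tocdepth}{2}
\tableofcontents
\endgroup

\section{Introduction}

In a series of papers, Li, Wang and Zheng study the Calabi flow on K\"ahler
surfaces under a bound on the Sobolev constant. They show that such a flow
extends for all time \cite{LWZ1} and subconverges to extremal orbifolds
\cite{LWZ2}. In \cite{LWZ3} they prove that, on a polarized surface
satisfying a numerical condition, the limit is unique and is governed by
K-stability. Our purpose is to give a simpler proof of this last theorem.

Let $L$ be an ample line bundle on a smooth connected projective surface $M$.
Consider a smooth solution, defined for all $t\geq0$, of
\[
\partial_t\omega=\ddc S,\qquad [\omega(t)]=2\pi c_1(L),
\]
where $S=\tr_\omega\Ric(\omega)$. Put $dV_t=\omega(t)^2/2$, and let $V$ be
the volume and $\bar S$ the mean of $S$. Fix a Hermitian metric $h(0)$ on $L$
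with curvature $\omega(0)$. Then
\begin{equation}\label{eq:h}
h(t)\coloneqq h(0)\exp\Big(-\int_0^tS(u)\,du\Big)
\end{equation}
has curvature $\omega(t)$. The Bergman function is
$\rho_{k,t}\coloneqq\sum_a|s_a|^2$, where $(s_a)$ is a basis of $H^0(M,L^k)$
that is orthonormal for $h(t)^k$ and $dV_t$.

There are two hypotheses. The analytic one is that, for a constant $C_S$,
\begin{equation}\label{eq:sob}
\|u\|_{4,t}^2\leq C_S\big(\|\nabla u\|_{2,t}^2+V^{-1/2}\|u\|_{2,t}^2\big)
\qquad(t\geq0,\ u\in W^{1,2}(M)).
\end{equation}
The numerical one is
\begin{equation}\label{eq:num}
\chi(\OO_M)=1,\qquad c_1(M)\cdot c_1(L)>0.
\end{equation}
A \emph{geometric limit} is a subsequential limit as $t\to\infty$ in the sense
of Theorem~\ref{thm:compact}. We call $(M,L)$ K-semistable if every normal
relatively ample test configuration has Donaldson--Futaki invariant
$\DF\geq0$, and K-polystable if moreover $\DF=0$ occurs only for products.

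\begin{theorem}[{Li--Wang--Zheng \cite[Theorem 1.1]{LWZ3}}]\label{thm:main}
Assume \eqref{eq:sob} and \eqref{eq:num}. Then there is an integer $r>0$ for
which the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textbf{\upshape Bergman estimate.}
For some $\beta>0$ we have $\beta^{-1}\leq\rho_{r,t}\leq\beta$ on $M$ for all
$t\geq0$. If $Z$ is a geometric limit and $L_Z$ its limiting orbifold line
bundle, then $L_Z^r$ descends to a very ample line bundle $A_Z$ on the coarse
space. Along a convergent sequence of times, orthonormal bases of
$H^0(M,L^r)$ subconverge smoothly on regular compact sets to an orthonormal
basis of $H^0(Z,A_Z)$.
\item \textbf{\upshape Test configurations.}
For each geometric limit, $(M,L)$ has a normal relatively ample test
configuration of exponent $r$ with central fibre $(Z,A_Z)$, such that $\DF=0$
if the limit metric is cscK and $\DF<0$ otherwise.
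\item \textbf{\upshape Uniqueness of the limit.}
Any two geometric limits $(Z_i,A_i,\omega_i)$ are isomorphic: there is an
orbifold biholomorphism $F:Z_1\to Z_2$ with $F^*A_2\simeq A_1$ and
$F^*\omega_2=\omega_1$. The flow converges to their common isomorphism class
$(Z_\infty,A_\infty,\omega_\infty)$, where
$[\omega_\infty]=(2\pi/r)c_1(A_\infty)$, in the topology of
Theorem~\ref{thm:compact} modulo isomorphism. In particular it converges in
the Gromov--Hausdorff sense, and each sequence $t_j\to\infty$ has a
subsequence along which the metrics and complex structures converge smoothly
on regular compact subsets of $Z_\infty$.
\item \textbf{\upshape Stability and existence.}
If $(M,L)$ is K-semistable, then $\omega_\infty$ has constant scalar curvature
$\bar S$. If $(M,L)$ is K-polystable, then
$(Z_\infty,A_\infty)\simeq(M,L^r)$, and under this identification
$\omega_\infty$ is a smooth cscK metric on $M$ in the class $2\pi c_1(L)$.
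\end{enumerate}
\end{theorem}

The proof in \cite{LWZ3} rests on three substantial tools. The first is the
global uniqueness of extremal metrics on an orbifold. It is obtained there by
carrying weak geodesics, convexity of the Mabuchi functional and the
perturbation argument of Berman--Berndtsson \cite{BB} over to orbifolds. The
second is the theory of asymptotically geodesic sequences of matrices due to
Chen--Sun--Wang \cite[Section 2]{CSW}. The third is Vergne's equivariant index
theorem \cite{Vergne}, together with the orbifold Bergman expansion of
Dai--Liu--Ma \cite{DLM}. The sequel \cite{LWZ4}, which treats real K\"ahler
classes, also relies on \cite{BB}, on \cite{CSW} and on equivariant
Riemann--Roch. We know of no other proof.

We use none of these tools. The main point is that it suffices to show that
there are \emph{countably many} limits. To each time we attach a measure on a
fixed space of matrices, and the limiting measure determines the limiting
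polarized metric. These measures trace a continuous curve, and a curve with
countably many cluster points converges. Countability, unlike uniqueness,
follows from local statements. The limit varieties are points with reductive
stabilizer in one orbit closure, and such points form countably many orbits
(Lemma~\ref{lem:slice}). On each variety, the extremal metrics with a given
extremal field are isolated modulo automorphisms, so they too form countably
many orbits (Proposition~\ref{prop:rigid}).

There are two further simplifications. The common orbit closure comes from
one application of the inverse function theorem in a space of sequences
(Lemma~\ref{lem:block}). The rationality of the extremal field and the formula
for $\DF$ both come from three intersection numbers
(Lemma~\ref{lem:weights}).

Several ingredients are due to others. Section~\ref{sec:bergman} is a
shortened form of the arguments of Zhang--Zhou \cite[Section 4]{ZZ} and of
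\cite[Section 3]{LWZ3}; the use of a connected ample divisor is from the
latter. The passage to Gram matrices and the two-step degeneration are from
\cite{CSW,LWZ3}, and we merge the two steps as in \cite[Lemma 4.5]{LWZ3}. The
slice in Lemma~\ref{lem:slice} is that of Donaldson
\cite[Section 5.2]{Don12}, also used in \cite[Section 4.3]{LWZ3}. Reductivity
and local rigidity go back to Calabi \cite{Calabi}, and rationality to
Futaki--Mabuchi \cite{FM}. Computing weights on bundles over projective
space is a device of Donaldson \cite{Don05}; see also \cite[Section 3]{BHJ}.
The proof of Lemma~\ref{lem:block} is a sequence-space argument of the kind
Irwin used for stable manifolds \cite{Irwin}. Finally, Donaldson--Sun
\cite{DS2} played countability against connectedness to fix a
\emph{spectrum}, as do \cite{CSW,LWZ3,LWZ4}. What we add is to apply that
principle to the limits themselves.

From the series we take only the compactness theorem, which defines the
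limits in Theorem~\ref{thm:main}. Section~\ref{sec:prelim} recalls it and
treats a fixed orbifold. Section~\ref{sec:bergman} proves part (1), and
Section~\ref{sec:conv} proves parts (2)--(4).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and quoted results}

We write $\Delta=\tr_\omega\ddc$, $\D=\bar\partial\nabla^{1,0}$ and
$\kappa=(2\pi)^{-2}$. Hermitian products are linear in the first entry, and
bases of sections are columns. Thus the Gram matrix at time $t$ satisfies
$\Gram_t(Ps)=P\Gram_t(s)P^*$. The centralizer of a matrix $\Lambda$ in
$GL_N(\C)$ is $G_\Lambda$.

Suppose that the central fibre of a test configuration has
$h^0(A^k)=a_0k^2+a_1k+O(1)$, and that the total weight of the induced action
on $H^0(A^k)$ is $b_0k^3+b_1k^2+O(k)$. Then $\DF\coloneqq a_1b_0/a_0-b_1$.
This is the convention of \cite{LWZ3}, and that of \cite{BHJ} up to a positive
factor.

We use textbook facts on Hilbert schemes and algebraic groups, and on linear
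elliptic theory and Chern--Weil theory for compact orbifolds. We also quote
four classical results.
\begin{enumerate}[label=(Q\arabic*),itemsep=2pt]
\item\label{q:baily} \cite{Baily} If a line bundle on the coarse space of a
compact complex orbifold has an orbifold metric of positive curvature, then
it is ample.
\item\label{q:rr} \cite[Appendix A]{BHJ} For a line bundle $B$ on a normal
projective variety $X$ of dimension $d$,
\[
\chi(X,B^k)=\frac{B^d}{d!}k^d-\frac{K_X\cdot B^{d-1}}{2(d-1)!}k^{d-1}
+O(k^{d-2}).
\]
The left side is a polynomial in $k$ with constant term $\chi(\OO_X)$.
\item\label{q:mats} \cite[Theorem 2.4]{Matsusaka} For each polynomial $P$
there is $m_0>0$ with the following property. If $B$ is an ample line bundle
with Hilbert polynomial $P$ on a normal projective surface with rational
singularities, then $B^{m_0}$ is very ample and has no higher cohomology.
\item\label{q:hm} (Hilbert--Mumford; see \cite{Kempf}.) Let a reductive group
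$H$ act linearly on a vector space. If every invariant polynomial that
vanishes at $0$ also vanishes at $p$, then $\lim_{\zeta\to0}\mu(\zeta)p=0$ for
some one-parameter subgroup $\mu:\C^*\to H$.
\end{enumerate}

\subsection{Geometric compactness}

\begin{theorem}[{\cite{LWZ2}, as stated in \cite[Theorem 2.1]{LWZ3}}]
\label{thm:compact}
Assume \eqref{eq:sob}. Every sequence $t_j\to\infty$ has a subsequence that
converges, in the following sense, to a compact connected extremal K\"ahler
orbifold $(Z,\omega_Z)$ of volume $V$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item The regular part $Z^\circ$ is the complement of finitely many points.
Each of them has a chart $\widetilde U/\Gamma$, where
$\widetilde U\subset\C^2$ is a ball and the finite group $\Gamma\subset U(2)$
acts freely on $\widetilde U\setminus\{0\}$.
\item There are time-independent embeddings $\Phi_j$ into $M$ of open sets
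exhausting $Z^\circ$, under which the complex structures and the forms
$\omega(t_j+\tau)$ converge smoothly on compact subsets of
$Z^\circ\times\R$. The limit forms are $\omega_Z(\tau)=F_\tau^*\omega_Z$, where
$F_\tau=\exp(\frac\tau2\nabla S_Z)$.
\item The convergence also holds in the Gromov--Hausdorff sense, uniformly
for bounded $\tau$, through time-independent correspondences containing the
graphs of the $\Phi_j$.
\end{enumerate}
\end{theorem}

We also write $Z$ for the coarse space, a normal surface with rational
singularities. It determines the orbifold. Indeed,
$\widetilde U\setminus\{0\}$ is simply connected, so $\Gamma$ is the local
fundamental group of $Z$. In particular $\Gamma$ is trivial at smooth points
of $Z$. Biholomorphisms and holomorphic vector fields of coarse spaces lift to
the punctured charts, and the lifts extend by Hartogs' theorem.

\begin{lemma}\label{lem:int}
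Fix $\tau$. If functions $u_j$ on $M$ are bounded in $L^2(dV_{t_j+\tau})$ and
$u_j\circ\Phi_j\to u$ locally uniformly on $Z^\circ$, then
$\int_Mu_j\,dV_{t_j+\tau}\to\int_Zu\,dV_{\omega_Z(\tau)}$.
\end{lemma}
\begin{proof}
Both spaces have volume $V$. So for a compact set $K\subset Z^\circ$, the
volume of $M\setminus\Phi_j(K)$ tends to that of $Z\setminus K$, which can be
made arbitrarily small. Apply Cauchy--Schwarz on these two sets.
\end{proof}

Since $\int_MS^2dV_t$ is nonincreasing along the flow, the lemma applies to
$S$. Hence $S_Z$ has mean $\bar S$.

\begin{lemma}\label{lem:count}
Let $\gamma$ be a continuous map from $[0,\infty)$ to a metric space, and
suppose that every sequence $t_j\to\infty$ has a subsequence along which
$\gamma$ converges. If $\gamma$ has only countably many cluster points at
infinity, then it has exactly one.
\end{lemma}
\begin{proof}
Let $p\ne q$ be cluster points and let $0<\delta<d(p,q)$. By continuity,
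$d(p,\gamma(t))=\delta$ for arbitrarily large $t$. So there is a cluster point
at distance $\delta$ from $p$ for each such $\delta$, a contradiction.
\end{proof}

\subsection{Extremal metrics on a fixed orbifold}\label{sec:fixed}

Let $Z$ be a compact connected orbifold surface as in
Theorem~\ref{thm:compact}(a), embedded in $\PP^{N-1}$ by the complete linear
system of a line bundle $A$. The punctured cone
$\widehat Z\subset\C^N\setminus\{0\}$ is $A^{-1}$ minus its zero section.
Sections of $A^k$ are holomorphic functions of degree $k$ on $\widehat Z$, and
the coordinates form a basis of $H^0(Z,A)$. We record an orbifold-smooth
metric on $A$ of positive curvature by its \emph{potential}
$\phi(v)=\log|v|^2$ on $\widehat Z$. The curvature is $\omega_\phi=\ddc\phi$.

Let $\mathfrak a$ be the Lie algebra of the stabilizer of $Z$ in $GL_N(\C)$.
We view $\xi\in\mathfrak a$ as the holomorphic vector field $v\mapsto\xi v$ of
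type $(1,0)$. Its \emph{Hamiltonian} $f_\xi\coloneqq\xi\phi$ is a function on
$Z$, and
\begin{equation}\label{eq:ham}
\frac{d}{d\tau}\phi(e^{\tau\xi}v)=2\operatorname{Re}f_\xi(e^{\tau\xi}v).
\end{equation}
Thus $f_\xi$ is real exactly when the group $e^{\ii\theta\xi}$,
$\theta\in\R$, preserves $\phi$. In that case the group preserves the $L^2$
product, so $\xi$ is Hermitian if the coordinates are orthonormal for $\phi$.

\begin{lemma}\label{lem:ham}
The map $\xi\mapsto f_\xi$ is an isomorphism of $\mathfrak a$ onto $\ker\D$,
and $\xi$ projects to the field $\nabla^{1,0}f_\xi$ on $Z$.
\end{lemma}
\begin{proof}
Over a chart with coordinates $x$ and fibre coordinate $w$, write
$\phi=\log|w|^2+\varphi(x)$. A $\C^*$-invariant $(1,0)$-field
$\xi=Y+a(x)w\partial_w$ is determined by $Y$ and by $f=\xi\phi=a+Y\varphi$. If
$Y$ is holomorphic, then $f_{\bar k}=a_{\bar k}+Y^j\varphi_{j\bar k}$. So
$\xi$ is holomorphic if and only if $Y$ is holomorphic and equal to
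$\nabla^{1,0}f$. An invariant holomorphic field acts on $H^0(Z,A)$ by
differentiation, and hence is the restriction of a unique linear field.
\end{proof}

We call $\phi$ \emph{$\Lambda$-extremal} if $\Lambda\in\mathfrak a$ and
\begin{equation}\label{eq:ext}
S(\omega_\phi)=2\Lambda\phi .
\end{equation}
By Lemma~\ref{lem:ham}, if $\omega_\phi$ is extremal then \eqref{eq:ext} holds
for exactly one $\Lambda$, the \emph{extremal matrix} of $\phi$. An element
$g\in G_\Lambda$ carries $\Lambda$-extremal potentials on $Z$ to
$\Lambda$-extremal potentials on $gZ$.

\begin{proposition}[Reductivity and rigidity]\label{prop:rigid}
Let $\phi$ be $\Lambda$-extremal, and let $H$ be the stabilizer of $Z$ in
$G_\Lambda$. Let $\mathfrak p$ be the set of elements of its Lie algebra
$\mathfrak h$ that have real Hamiltonian.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item $H$ is reductive, and $\ii\mathfrak p$ is the Lie algebra of a maximal
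compact subgroup.
\item The $\Lambda$-extremal potentials on $Z$ form countably many
$H$-orbits.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a function invariant if $e^{\ii\theta\Lambda}$ preserves it. Every
$\Lambda$-extremal potential is invariant, because $\Lambda$ has real
Hamiltonian for it. On small real invariant functions $u$ on $Z$, consider the
real operator
\[
R(u)\coloneqq S(\omega_{\phi+u})-2\Lambda(\phi+u).
\]
The variation of scalar curvature is
$-\D^*\D u+g^{j\bar k}S_ju_{\bar k}$ \cite[Section 4.1]{Sz}. For invariant $u$
the last term equals $2\Lambda u$. Therefore $DR_0=-\D^*\D$, and in particular
$\D^*\D$ is a real operator on invariant functions.

(a) By Lemma~\ref{lem:ham}, $\mathfrak h$ corresponds to the invariant
functions in $\ker\D=\ker\D^*\D$. This space is closed under complex
conjugation, so $\mathfrak h=\mathfrak p\oplus\ii\mathfrak p$. In orthonormal
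coordinates $\mathfrak p$ consists of Hermitian matrices. Thus the identity
component $H^0$ is a self-adjoint algebraic group. It is therefore reductive,
with maximal compact subgroup $H^0\cap U(N)$.

(b) Let $\Pi$ be the $L^2$ projection onto
$\mathcal N\coloneqq\{f_\xi:\xi\in\mathfrak p\}$, which is the kernel of
$DR_0$. Since $DR_0$ is self-adjoint and elliptic, the map
\[
u\longmapsto\Pi u+(1-\Pi)R(u)
\]
from invariant $C^{4,\alpha}$ functions to invariant $C^{0,\alpha}$ functions
has invertible derivative at $0$. So a small solution of $R(u)=0$ is
determined by $\Pi u$. For $\xi\in\mathfrak p$, the function
$u_\xi\coloneqq\phi\circ e^\xi-\phi$ is a solution, and
$u_\xi=2f_\xi+O(|\xi|^2)$ by \eqref{eq:ham}. Hence, for small $\xi$, the
functions $\Pi u_\xi$ cover a neighbourhood of $0$ in $\mathcal N$. It follows
that every small solution is some $u_\xi$.

This applies at every $\Lambda$-extremal potential. So the $H$-orbits are open
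in the space of all such potentials, with the $C^\infty$ topology. That space
is second countable.
\end{proof}

\begin{lemma}[Weights]\label{lem:weights}
Let $\phi$ be a potential, and let $\xi\in\mathfrak a$ have integer
eigenvalues and real Hamiltonian $f$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item The numbers $\kappa\int_Zf^2dV$ and $\kappa\int_ZfS\,dV$ are rational.
\item A test configuration with central fibre $(Z,A)$, acting on $\widehat Z$
by $\zeta^{-\xi}$, has
\[
\DF=-\frac\kappa2\int_Zf\,(S-\bar S)\,dV,
\]
where $\bar S$ is the mean of $S$ on $Z$.
\end{enumerate}
Moreover, every extremal matrix has rational eigenvalues.
\end{lemma}
\begin{proof}
For $n=1,2$, let $\C^*$ act on $\widehat Z\times(\C^{n+1}\setminus\{0\})$ by
$(v,y)\mapsto(\zeta^{-\xi}v,\zeta y)$. The quotient is $A_n^{-1}$ minus its
zero section, for a line bundle $A_n$ on a projective orbifold $Z_n$ that is a
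$Z$-bundle over $\PP^n$. Since $e^{\ii\theta\xi}$ preserves $\phi$, the
function $\phi(|y|^\xi v)$ defines a metric on $A_n$. Likewise the fibrewise
volume form $(|y|^\xi)^*dV$ defines a metric on the relative anticanonical
bundle $-K_{\rm rel}$. Both metrics are $U(n+1)$-invariant. For $y=(1,y')$,
formula \eqref{eq:ham} gives
\[
\phi(|y|^\xi v)=\phi(v)+f|y'|^2+O(|y'|^4),\qquad
(|y|^\xi)^*dV=\big(1+|y'|^2\Delta f+O(|y'|^4)\big)dV .
\]
So along the fibre $y'=0$ the two curvatures are
$\omega_\phi+f\omega_{\rm FS}$ and $\Ric-(\Delta f)\omega_{\rm FS}$, where
$\omega_{\rm FS}\in2\pi c_1(\OO_{\PP^n}(1))$. Integrating over the fibres and
using $\int\Delta f\,dV=0$, we get
\[
A_1^3=6\kappa\int f\,dV,\qquad
-K_{\rm rel}\cdot A_1^2=2\kappa\int fS\,dV,\qquad
A_2^4=12\kappa\int f^2\,dV .
\]
This proves (a).

The action $\zeta^{-\xi}$ transforms a section $s$ into $s\circ\zeta^{\xi}$.
Let $w$ run over its weights on $H^0(Z,A^k)$. The direct image of $A_1^k$ on
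$\PP^1$ is $\bigoplus\OO(w)$, so $\chi(Z_1,A_1^k)=\sum w+h^0(Z,A^k)$ for large
$k$. Now apply \ref{q:rr} to $Z$ and to $Z_1$, noting that $K_{Z_1}$ is
$K_{\rm rel}$ minus twice a fibre. This gives
\[
a_0=\kappa\int dV,\quad a_1=\frac\kappa2\int S\,dV,\quad
b_0=\frac{A_1^3}6=\kappa\int f\,dV,\quad
b_1=-\frac{K_{\rm rel}\cdot A_1^2}4=\frac\kappa2\int fS\,dV,
\]
and (b) follows.

Finally, let $\phi$ be $\Lambda$-extremal. The closure of
$e^{\ii\R\Lambda}$ is a compact torus preserving $\phi$. Let $\ii\xi_a$ be a
basis of its Lie algebra such that the $\xi_a$ have integer eigenvalues. Their
Hamiltonians $f_a$ are real and linearly independent. Writing
$\Lambda=\sum c_a\xi_a$, we obtain from \eqref{eq:ext}
\[
2\sum_ac_a\,\kappa\int f_af_b\,dV=\kappa\int f_bS\,dV\qquad\text{for all }b.
\]
This linear system is nonsingular. Its coefficients are rational by (a),
applied to the $\xi_a$ and the $\xi_a+\xi_b$. Hence $c_a\in\Q$. As the $\xi_a$
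commute, the eigenvalues of $\Lambda$ are rational.
\end{proof}

\section{Polarization and Bergman estimates}\label{sec:bergman}

In this section we embed the time slices and all their limits in one
projective space, and we prove part (1) of Theorem~\ref{thm:main}.

\subsection{Polarization and complete section spaces}

\begin{lemma}\label{lem:line}
For each $k$, the functions $\rho_{k,t}$ are bounded above uniformly in $t$.
Along a subsequence of any sequence in Theorem~\ref{thm:compact}, the
following hold.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item There is an orbifold line bundle $L_Z$ with a metric $h_Z$ of curvature
$\omega_Z$ such that, under time-independent identifications,
$(L,h(t_j+\tau))$ and its Chern connection converge smoothly on compact
subsets of $Z^\circ\times\R$ to $L_Z$ with the metric
\begin{equation}\label{eq:hZ}
h_Z(\tau)=h_Z\exp\Big(-\int_0^\tau F_u^*S_Z\,du\Big).
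\end{equation}
\item For fixed $k$ and $\tau$, orthonormal bases of $H^0(M,L^k)$ at the times
$t_j+\tau$ subconverge smoothly on compact subsets of $Z^\circ$ to a family in
$H^0(Z,L_Z^k)$ that is orthonormal at time $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
A holomorphic section of $L^k$ satisfies $\Delta|s|^2\geq-2k|s|^2$. Moser
iteration with \eqref{eq:sob} gives $\sup|s|\leq C_k\|s\|_2$, which bounds
$\rho_{k,t}$.

(a) Cover $Z^\circ$ by small balls and put the Chern connections of $h(t_j)$
in radial gauge on each. The connection forms converge, because the curvatures
do. The transition functions take values in $U(1)$ and have convergent
logarithmic derivatives, so they subconverge. This produces $(L_Z,h_Z)$ over
$Z^\circ$, and \eqref{eq:h} gives the convergence at the other times. On a
chart $\widetilde U$, write $\omega_Z=\ddc\varphi$ with $\varphi$ smooth and
$\Gamma$-invariant. The metric $h_Ze^{\varphi}$ is flat on the simply
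connected set $\widetilde U\setminus\{0\}$. So it has a parallel frame, on
which $\Gamma$ acts by a character. This frame extends $(L_Z,h_Z)$ over the
origin.

(b) The sections are uniformly bounded, so they subconverge by interior
elliptic estimates. The limits extend over the charts by Hartogs' theorem, and
they are orthonormal by Lemma~\ref{lem:int}.
\end{proof}

From now on a geometric limit includes the data $(L_Z,h_Z)$.

\begin{proposition}\label{prop:embed}
There is $r>0$ such that $L^r$ is very ample and, for every geometric limit,
$L_Z^r$ descends to a very ample line bundle $A_Z$ with
$h^0(Z,A_Z)=h^0(M,L^r)\eqqcolon N$. Hence, if orthonormal bases $s_j$ of
$H^0(M,L^r)$ at the times $t_j$ converge to $\sigma$, then $\sigma$ is a basis
of $H^0(Z,A_Z)$. Moreover the image of $M$ under $s_j$ converges to the image
of $Z$ under $\sigma$ in the Hilbert scheme of $\PP^{N-1}$.
\end{proposition}
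\begin{proof}
\textit{Step 1: a common Cartier power.}
Inequality \eqref{eq:sob} passes to the limit for functions with compact
support in $Z^\circ$. In a chart $\widetilde U/\Gamma$, apply it to
$\psi(|x|/\varepsilon)$, where $\psi$ is a fixed bump function supported in
$(1,2)$. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ gives
$|\Gamma|^{-1/2}\leq cC_S|\Gamma|^{-1}$ with $c$ universal. So one integer $q$
is divisible by all the local group orders of all limits. The local groups act
trivially on the fibres of $L_Z^q$, which therefore descends to a line bundle
$B_Z$. It is ample by \ref{q:baily}.

\textit{Step 2: a common Hilbert polynomial.}
The volume and the total scalar curvature are the same on $M$ and on $Z$. So
the intersection numbers $L^2$ and $K\cdot L$ agree as well, and \ref{q:rr}
gives
\[
\chi(Z,B_Z^k)-\chi(M,L^{qk})=\chi(\OO_Z)-\chi(\OO_M).
\]
For large $k$ the left side is nonnegative, by Serre vanishing and
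Lemma~\ref{lem:line}(b). On the other hand $K_Z\cdot B_Z<0$ by
\eqref{eq:num}. Hence $h^2(\OO_Z)=h^0(K_Z)=0$, and
$\chi(\OO_Z)\leq1=\chi(\OO_M)$. Thus the two Hilbert polynomials coincide. Let
$m_0$ be given by \ref{q:mats} for this polynomial. Then $r=qm_0$ and
$A_Z=B_Z^{m_0}$ have the stated properties.

\textit{Step 3: Hilbert convergence.}
Let $Z'$ be a subsequential limit of the embedded surfaces in the Hilbert
scheme. Each point of $\sigma(Z^\circ)$ is a limit of points of $s_j(M)$, so
it lies in $Z'$. Since $\sigma(Z)$ is reduced, it is a closed subscheme of
$Z'$. The two schemes have the same Hilbert polynomial, so they are equal.
\end{proof}

\subsection{Bergman lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Only the lower bound remains. Suppose that $\inf_M\rho_{r,t_j}\to0$. As $L^r$
is very ample, $t_j\to\infty$, and we pass to a limit $Z$ with convergent
bases. Choose a section $e$ of $A_Z$ of unit norm that does not vanish on the
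finite set $Z\setminus Z^\circ$. Choose a compact domain $K\subset Z^\circ$
whose interior contains the zero set of $e$, which is nonempty. By
Proposition~\ref{prop:embed}, $e$ is a limit of sections $e_j$ of $L^r$ of
unit norm. Put $K_j=\Phi_j(K)$. For some $a>0$ and all large $j$,
\[
|e_j|^2\geq a\ \text{ on }\partial K_j,\qquad \min_{K_j}|e_j|^2<a .
\]
Away from the zeros of $e_j$ we have $\Delta\log|e_j|^2=-2r<0$. So $|e_j|$ has
no positive local minimum, and $e_j$ must vanish somewhere in $K_j$.

The zero set of $e_j$ supports an ample divisor, so it is connected
\cite[III.7.9]{Hartshorne}. It meets $K_j$ and misses $\partial K_j$, so it
lies in $K_j$. The absence of positive local minima now gives
$\rho_{r,t_j}\geq|e_j|^2\geq a$ outside $K_j$. On $K_j$, the function
$\rho_{r,t_j}$ converges uniformly to the Bergman function of $A_Z$, which is
positive. This is a contradiction.
\end{proof}

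\section{Test configurations and convergence}\label{sec:conv}

Replace $L$ by $L^r$ and $\omega(t)$ by $r\omega(t/r^2)$. This is again a
Calabi flow satisfying the hypotheses, so we may assume that $r=1$. A limit
along times $t_j$, with convergent orthonormal bases $s_j$, is now a pair
$(Z,\phi)$ as in Subsection~\ref{sec:fixed}. Here $\phi$ is the potential of
$h_Z$, and the coordinates are orthonormal. We embed the Hilbert scheme
equivariantly in $\PP(W)$, for a representation $W$ of $GL_N(\C)$, and write
$[Z]$ for the point corresponding to $Z$.

\subsection{The finite-dimensional dynamics}

\begin{lemma}\label{lem:gram}
Let $(Z,\phi)$ be the limit along $(t_j,s_j)$, and let $C$ be its extremal
matrix. Then $h_Z(\tau)$ has potential $\phi\circ e^{\tau C}$, and
$\Gram_{t_j+\tau}(s_j)\to e^{-2\tau C}$ for each $\tau$.
\end{lemma}
\begin{proof}
Since $f_C=S_Z/2$, the matrix $C$ is Hermitian and $e^{\tau C}$ covers
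$F_\tau$. Comparing \eqref{eq:ham} with \eqref{eq:hZ} gives the first claim.
So, if $\sigma$ is the column of coordinates, its pullback $e^{\tau C}\sigma$
is orthonormal for $h_Z(\tau)$. That is, $\sigma$ has Gram matrix
$e^{-2\tau C}$ at time $\tau$.

Now write $s_j=T_js_j'$, with $s_j'$ orthonormal at time $t_j+\tau$. Any
subsequence has a further subsequence along which $s_j'$ converges to a basis
$\sigma'$ that is orthonormal for $h_Z(\tau)$. The members of $\sigma'$ are
linearly independent on any open set, so $T_j\to T$ with $\sigma=T\sigma'$.
Hence $\Gram_{t_j+\tau}(s_j)=T_jT_j^*\to TT^*=e^{-2\tau C}$.
\end{proof}

\begin{proposition}\label{prop:bases}
There are a rational diagonal matrix $\Lambda$ and orthonormal bases $s_i$ at
the integer times $i$ such that $s_{i+1}=B_is_i$ with $B_i\to e^\Lambda$. Let
$\mathscr L$ be the set of limits $(Z,\phi)$ along subsequences of $(i,s_i)$.
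Then every member of $\mathscr L$ is $\Lambda$-extremal, and every geometric
limit is isomorphic to a member of $\mathscr L$.
\end{proposition}
\begin{proof}
Let $\gamma(t)$ be the ordered spectrum of $\Gram_{t+1}(s)$, for any basis $s$
that is orthonormal at time $t$. By Lemma~\ref{lem:gram}, the cluster points
of $\gamma$ are the spectra of the matrices $e^{-2C}$. There are countably
many of these, by Lemma~\ref{lem:weights}. So Lemma~\ref{lem:count} shows that
all the matrices $C$ are unitarily conjugate to one rational diagonal matrix
$\Lambda$.

Start with an orthonormal basis $s_0'$ and put $s_{i+1}'=P_is_i'$, where
$P_i=\Gram_{i+1}(s_i')^{-1/2}$. Along a convergent subsequence,
Lemma~\ref{lem:gram} gives
\[
P_i\to e^C,\qquad P_{i+1}^{-2}=P_i\Gram_{i+2}(s_i')P_i\to e^{-2C}.
\]
Hence there are matrices $Q_i$ in the unitary conjugacy class of $e^\Lambda$
with $P_i-Q_i\to0$ and $Q_{i+1}-Q_i\to0$. The map
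$u\mapsto ue^\Lambda u^{-1}$ from $U(N)$ onto this class is open. So we can
choose unitary matrices $u_i$, one after another, with
$Q_i=u_ie^\Lambda u_i^{-1}$ and $u_{i+1}^{-1}u_i\to I$. For the bases
$s_i\coloneqq u_i^{-1}s_i'$ we get $B_i=u_{i+1}^{-1}P_iu_i\to e^\Lambda$. Then
$\Gram_{i+1}(s_i)\to e^{-2\Lambda}$, so $C=\Lambda$ for every member of
$\mathscr L$.

Finally, let $(Z,L_Z,h_Z)$ be a limit along real times $t_j$. After passing to
a subsequence, $\lceil t_j\rceil-t_j\to\tau$. The integer times
$\lceil t_j\rceil$ then have the limit $(Z,L_Z,h_Z(\tau))$. By
Lemma~\ref{lem:gram}, this is isomorphic to $(Z,L_Z,h_Z)$.
\end{proof}

Let $x_i$ be the Hilbert point of $M$ embedded by $s_i$, so that
$x_{i+1}=B_ix_i$. By Proposition~\ref{prop:embed}, $[Z]$ is a cluster point of
$(x_i)$ for each $(Z,\phi)\in\mathscr L$.

\begin{lemma}\label{lem:block}
There is $y\in GL_N(\C)x_0$ such that, with
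$\bar y\coloneqq\lim_{\tau\to\infty}e^{\tau\Lambda}y$, every cluster point of
$(x_i)$ lies in the closure of $G_\Lambda\bar y$.
\end{lemma}
\begin{proof}
Let $\lambda_a$ be the diagonal entries of $\Lambda$. Let $\mathcal B$ be the
Banach space of sequences of matrices $(X_i)_{i\in\Z}$ that tend to $0$ as
$|i|\to\infty$, with the supremum norm. Write $X_i=D_i+R_i$, where $D_i$
consists of the entries $(a,b)$ with $\lambda_a=\lambda_b$ and $R_i$ of the
others. Define $\Psi$ near $0\in\mathcal B$ by
\[
\Psi(X)_i\coloneqq(I+R_{i+1})(e^\Lambda+D_i)(I+R_i)^{-1}-e^\Lambda .
\]
Its derivative at $0$ is the identity on the entries with
$\lambda_a=\lambda_b$. On the other entries it is
$e^{\lambda_b}\mathsf T-e^{\lambda_a}$, where $\mathsf T$ is the shift. This
operator is invertible, since $\mathsf T$ is an invertible isometry. So the
image of $\Psi$ contains a neighbourhood of $0$.

For large $i_0$, this neighbourhood contains the sequence equal to
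$B_i-e^\Lambda$ for $i\geq i_0$ and to $0$ for $i<i_0$. With $X$ a preimage,
the points $y_i\coloneqq(I+R_i)^{-1}x_i$ have the same cluster points as the
$x_i$, and
\[
y_i=g_iy_{i_0},\qquad
g_i\coloneqq(e^\Lambda+D_{i-1})\cdots(e^\Lambda+D_{i_0})\in G_\Lambda
\qquad(i>i_0).
\]
Put $y=y_{i_0}$ and write $y=[\sum v_\alpha]$, with $v_\alpha\neq0$ in the
$\alpha$-eigenspace of $\Lambda$ on $W$. The $g_i$ preserve these eigenspaces
and $D_i\to0$, so $|g_{i+1}v_\alpha|/|g_iv_\alpha|\to e^\alpha$. Thus the
component with the largest $\alpha$, which represents $\bar y$, dominates the
others. Hence $\operatorname{dist}(y_i,g_i\bar y)\to0$.
\end{proof}

\subsection{A test configuration for each limit}

\begin{lemma}\label{lem:slice}
Let a linear algebraic group $G$ act on $\PP(W)$ through a representation, and
let $O$ be an orbit.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item Let $z\in\overline O$ have reductive stabilizer $H$. For every
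$x\in\overline O$ close enough to $z$, there are $g\in G$ and a one-parameter
subgroup $\mu$ of $H$ with $\lim_{\zeta\to0}\mu(\zeta)gx=z$.
\item The points of $\overline O$ with reductive stabilizer form countably
many orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An $H$-stable complement to the line $z\subset W$ gives an affine chart
$E$ with origin $z$, on which $H$ acts linearly. Let $Y\subset E$ be an
$H$-stable complement to $\mathfrak g\cdot z$, and write
$\mathfrak g=\mathfrak h\oplus\mathfrak m$. Let $Y^\circ$ be the set of
$p\in Y$ at which $\mathfrak m\cdot p\oplus Y=E$. It is a Zariski open
neighbourhood of $0$ in $Y$.

At $p\in O\cap Y^\circ$, the tangent space of the algebraic set
$O\cap Y^\circ$ lies in $\mathfrak g\cdot p\cap Y=\mathfrak h\cdot p$. So an
$H$-invariant polynomial on $Y$ is constant on each irreducible component of
$O\cap Y^\circ$, and takes finitely many values on the closure of this set.
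Apply this to finitely many generators of the ring of invariants, chosen to
vanish at $0$. They must vanish at all points of $\overline{O\cap Y^\circ}$
near $0$.

The map $(\eta,p)\mapsto e^\eta p$ from $\mathfrak m\times Y$ to $\PP(W)$ is a
local biholomorphism at the origin. So a point $x\in\overline O$ near $z$
equals $e^\eta p$, with $p\in\overline{O\cap Y^\circ}$ near $0$. Now apply
\ref{q:hm} to $p$.

(b) Let $R_d$ be the set of points of $\overline O$ with reductive stabilizer
and with orbit of dimension $d$. If $z\in R_d$ and $x\in R_d$ is close to $z$,
then $z\in\overline{Gx}$ by (a). Orbits in the boundary of $Gx$ have smaller
dimension, so $Gz=Gx$. Thus the orbits are open in the second countable space
$R_d$.
\end{proof}

By Proposition~\ref{prop:rigid}(a) and Lemma~\ref{lem:block}, this lemma
applies with $G=G_\Lambda$, $O=G_\Lambda\bar y$ and $z=[Z]$, for every
$(Z,\phi)\in\mathscr L$.

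\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We may assume that $(Z,\phi)\in\mathscr L$. Lemma~\ref{lem:slice}(a) gives
$g\in G_\Lambda$ and a one-parameter subgroup $\mu$ of $H$ with
$\mu(\zeta)g\bar y\to[Z]$. For $k\in H$, we may replace $(\mu,g)$ by
$(k\mu k^{-1},kg)$. By Proposition~\ref{prop:rigid}(a), we can thus arrange
that $\mu(\zeta)=\zeta^{-\eta}$ with $\eta\in\mathfrak p$. Since $g$ commutes
with $\Lambda$,
\[
\lim_{\tau\to\infty}e^{\tau\Lambda}gy=g\bar y,\qquad
\lim_{\tau\to\infty}e^{\tau\eta}g\bar y=[Z].
\]
Decompose a vector representing $gy$ into joint eigenvectors of the commuting
pair $(\Lambda,\eta)$. The two limits say that $[Z]$ is the component whose
pair of eigenvalues is lexicographically largest. For large $m$, this is also
the top component for $\xi\coloneqq m\Lambda+\eta$. Choose such an $m$ with
$m\Lambda$ integral. Then $\zeta^{-\xi}gy\to[Z]$ as $\zeta\to0$, and $gy$ is
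the Hilbert point of a complete embedding of $M$.

Pull back the universal family along the resulting map from $\C$ to the
Hilbert scheme, and polarize it by $\OO(1)$. This is a relatively ample test
configuration with central fibre $(Z,A_Z)$, and its exponent is $r$ for the
original line bundle. It is flat over $\C$ with normal fibres, so it is normal
\cite[Tag 0C22]{Stacks}. Since $f_\xi=mS_Z/2+f_\eta$ is real,
Lemma~\ref{lem:weights}(b) gives
\[
\DF=-\frac{\kappa m}4\int_Z(S_Z-\bar S)^2dV
-\frac\kappa2\int_Zf_\eta\,(S_Z-\bar S)\,dV .
\]
This is zero if $\omega_Z$ is cscK. Otherwise it is negative for large $m$.
\end{proof}

\subsection{Uniqueness of the flow limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
\textit{Step 1: there are countably many limits.}
By Lemma~\ref{lem:slice}(b), the varieties $Z$ occurring in $\mathscr L$ lie
in countably many $G_\Lambda$-orbits. Fix one such variety in each orbit. An
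element of $G_\Lambda$ carries any member of $\mathscr L$ to a
$\Lambda$-extremal potential on one of these fixed varieties. By
Proposition~\ref{prop:rigid}(b), $\mathscr L$ contains countably many
isomorphism classes. By Proposition~\ref{prop:bases}, these are all the
classes of geometric limits.

\textit{Step 2: a continuous invariant that separates the limits.}
For a basis $s$ that is orthonormal at time $t$, consider the map
\[
\pi_s:x\longmapsto\big(h(t)(s_a,s_b)(x)\big)_{a,b}.
\]
Its trace is the Bergman function. So it takes values in the compact set
$\mathcal K$ of semipositive Hermitian matrices of trace at most $\beta$, for
a constant $\beta$ independent of $t$. The measures of mass $V$ on
$\mathcal K$, with the weak topology, form a compact metrizable space. So does
its quotient by the conjugation action of $U(N)$. Let $\nu(t)$ be the class of
$(\pi_s)_*dV_t$ in this quotient. It does not depend on $s$, and it is
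continuous in $t$.

Define $\nu(Z,\phi)$ in the same way for a limit. If $(Z,\phi)$ is the limit
along $(t_j,s_j)$, then $\nu(t_j)\to\nu(Z,\phi)$, by Lemma~\ref{lem:int}
applied to continuous functions of $\pi_{s_j}$.

The class $\nu(Z,\phi)$ depends only on the isomorphism class of
$(Z,A_Z,\omega_Z)$. Indeed, $\omega_Z$ determines $h_Z$ up to a constant
factor, and this factor cancels when the basis is normalized. Conversely, the
support of the measure is
\[
\{vv^*:\ v\in\widehat Z,\ \phi(v)=0\},
\]
and this set determines both $\widehat Z$ and $\phi$. So two limits with the
same invariant differ by a unitary matrix, and hence are isomorphic.

\textit{Step 3: conclusion.}
By Steps 1 and 2, the curve $\nu(t)$ has countably many cluster points. By
Lemma~\ref{lem:count} it has only one, so all geometric limits are isomorphic.
An isomorphism intertwines the groups $F_\tau$, so it identifies the whole
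limiting flows. Since every sequence of times tending to infinity has a
convergent subsequence, the convergence statements in part (3) follow.
\end{proof}

\subsection{Stability and existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
If $(M,L)$ is K-semistable, the configuration in part (2) cannot have $\DF<0$.
So $\omega_\infty$ is cscK, with scalar curvature $\bar S$, and $\DF=0$. If
$(M,L)$ is K-polystable, the configuration is therefore a product. In the
original normalization this gives $(Z_\infty,A_\infty)\simeq(M,L^r)$. The
coarse space is then smooth, so its local groups are trivial. Hence
$\omega_\infty$ is a smooth cscK metric on $M$, and it lies in the class
$(2\pi/r)c_1(L^r)=2\pi c_1(L)$.
\end{proof}

\begin{remark}
Condition \eqref{eq:num} was used only to obtain
$\chi(\OO_Z)\leq\chi(\OO_M)$ in Proposition~\ref{prop:embed}. In particular we
did not need $H^1(Z,\OO_Z)=0$, which is a hypothesis of the orbifold
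uniqueness theorem \cite[Theorem 2.5]{LWZ3}. Our argument bypasses that
theorem and does not reprove it.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Baily} W.~L. Baily, \emph{On the imbedding of V-manifolds in
projective space}, Amer. J. Math. 79 (1957), 403--430.
\bibitem{BB} R.~Berman and B.~Berndtsson, \emph{Convexity of the K-energy on
the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer.
Math. Soc. 30 (2017), 1165--1196.
\bibitem{BHJ} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform
K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann.
Inst. Fourier 67 (2017), 743--841.
\bibitem{Calabi} E.~Calabi, \emph{Extremal K\"ahler metrics II}, in
Differential Geometry and Complex Analysis, Springer, 1985, 95--114.
\bibitem{CSW} X.~Chen, S.~Sun and B.~Wang, \emph{K\"ahler--Ricci flow,
K\"ahler--Einstein metric, and K-stability}, Geom. Topol. 22 (2018),
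3145--3173.
\bibitem{DLM} X.~Dai, K.~Liu and X.~Ma, \emph{On the asymptotic expansion of
Bergman kernel}, J. Differential Geom. 72 (2006), 1--41.
\bibitem{Don05} S.~K. Donaldson, \emph{Lower bounds on the Calabi functional},
J. Differential Geom. 70 (2005), 453--472.
\bibitem{Don12} S.~K. Donaldson, \emph{Stability, birational transformations
and the K\"ahler--Einstein problem}, Surv. Differ. Geom. 17 (2012), 203--228.
\bibitem{DS2} S.~K. Donaldson and S.~Sun, \emph{Gromov--Hausdorff limits of
K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. 107
(2017), 327--371.
\bibitem{FM} A.~Futaki and T.~Mabuchi, \emph{Bilinear forms and extremal
K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301
(1995), 199--210.
\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem{Irwin} M.~C. Irwin, \emph{On the stable manifold theorem}, Bull.
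London Math. Soc. 2 (1970), 196--198.
\bibitem{Kempf} G.~Kempf, \emph{Instability in invariant theory}, Ann. of
Math. 108 (1978), 299--316.
\bibitem{LWZ1} H.~Li, B.~Wang and K.~Zheng, \emph{Long-time existence of the
Calabi flow on K\"ahler surfaces with bounded Sobolev constants},
arXiv:2610.05217.
\bibitem{LWZ2} H.~Li, B.~Wang and K.~Zheng, second paper of the series on the
Calabi flow on K\"ahler surfaces (weak compactness), Theorem 1.1 and
Definition 6.1; quoted here from \cite[Theorem 2.1]{LWZ3}.
\bibitem{LWZ3} H.~Li, B.~Wang and K.~Zheng, \emph{Calabi flow on polarized
K\"ahler surfaces}, arXiv preprint, November 2026.
\bibitem{LWZ4} H.~Li, B.~Wang and K.~Zheng, \emph{Calabi flow in the
controlled K\"ahler cone}, arXiv:2611.19934.
\bibitem{Matsusaka} T.~Matsusaka, \emph{On polarized normal varieties, I},
Nagoya Math. J. 104 (1986), 175--211.
\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
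\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler
Metrics}, Grad. Stud. Math. 152, Amer. Math. Soc., 2014.
\bibitem{Vergne} M.~Vergne, \emph{Equivariant index formulas for orbifolds},
Duke Math. J. 82 (1996), 637--652.
\bibitem{ZZ} J.~Zhang and K.~Zhou, \emph{On the geometry of non-collapsed
polarized cscK surfaces}, arXiv:2606.02816.
\end{thebibliography}

\end{document}
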